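\documentclass[a4paper,12pt]{amsart}
\usepackage{times,a4wide,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal O}
\newcommand{\Ku}{\mathcal A}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\KK}{\mathcal K}
\newcommand{\XX}{\mathcal X}
\newcommand{\Abar}{\overline{A}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{introtheorem}{Theorem}
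\newtheorem*{introcorollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem*{convention}{Conventions}

\begin{document}

\title{One--cycles on cubic fourfolds and a conjecture of Shen--Yin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Shen--Yin on Chern classes of objects in the $K3$ category of a cubic fourfold, for all cubics outside the Hassett divisors. The proof combines Lagrangian correspondences between moduli spaces of stable objects with a spreading out argument. It follows that two conjectures of Voisin hold for locally complete families of hyperk\"ahler varieties of arbitrarily large dimension.
\end{abstract}

\maketitle

\section{Introduction}

The second Chern class of an object $E$ in the derived category of a $K3$ surface is controlled by the deformations of $E$. If $\Ext^1(E,E)$ has dimension $2d$, then $c_2(E)$ is a sum of $d$ points, up to a multiple of the Beauville--Voisin class \cite{BV}. This was conjectured by O'Grady \cite{OG} and proven by Shen--Yin--Zhao \cite{SYZ}, after work of Huybrechts \cite{Hu1}, O'Grady and Voisin \cite{V15}. It allows one to transfer statements about $0$--cycles from powers of the surface to moduli spaces of sheaves.

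Moduli spaces of sheaves on $K3$ surfaces do not form locally complete families of polarized hyperk\"ahler varieties. Such families are obtained \cite{BLM} by replacing the surface with Kuznetsov's $K3$ category
\[ \Ku_X=\langle \OO_X,\OO_X(1),\OO_X(2)\rangle^\perp\ \subset\ D^b(X) \]
of a smooth cubic fourfold $X$ \cite{Ku}. Shen and Yin have proposed an analogue of O'Grady's conjecture for this category. Let $h$ be the hyperplane class, and set $\Abar(X):=A^3(X)/\QQ h^3$. A line on $X$ is called {\em special\/} if it lies on a uniruled divisor of the Fano variety of lines $F(X)$. One defines
\[ S_d(X):=\bigl\{ [\ell_1]+\cdots+[\ell_d]\ \big\vert\ \ell_1,\ldots,\ell_d\ \text{special lines}\bigr\}\ \subset\ \Abar(X)\ . \]
(Using a single uniruled divisor gives the same sets, whichever divisor is chosen \cite{SY}.)

\begin{conjecture}[Shen--Yin \cite{SY}]\label{conj}
For every $E\in\Ku_X$ one has
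\[ c_3(E)\in S_{d(E)}(X)\ ,\qquad\text{where}\ \ d(E):=\tfrac12\dim\Ext^1(E,E)\ . \]
\end{conjecture}

Shen and Yin verify this for the objects attached to rational curves of low degree. The main result of this note establishes it for all objects, as soon as $X$ lies on no Hassett divisor. Below, $A_2$ denotes the rank $2$ sublattice of the numerical Grothendieck group of $\Ku_X$ that is present for every cubic.

\begin{introtheorem}[=theorem \ref{main}]
Let $X\subset\PP^5(\C)$ be a smooth cubic fourfold.

\noindent{\rm (i)} If $H^{2,2}(X,\ZZ)=\ZZ h^2$, then conjecture \ref{conj} is true for $X$.

\noindent{\rm (ii)} For arbitrary $X$, conjecture \ref{conj} is true for every $E\in\Ku_X$ with class in $A_2$ such that $\Hom(E,E)=\C$ and $\Ext^{<0}(E,E)=0$. In particular, it is true for all stable objects with class in $A_2$.
\end{introtheorem}

For cubics on a Hassett divisor, the conjecture is left open for the objects not covered by (ii).

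The proof for $K3$ surfaces uses points of the surface and wall--crossing. Neither is available for a very general cubic, and we argue by induction on $d(E)$ instead. We show that a general stable object $E$ with $d(E)>2$ sits in an exact triangle
\[ F\ \to\ E\ \to\ G\ , \]
where $F$ and $G$ are stable, have smaller $d$, and are general in their own moduli spaces. For fixed $E$, these triangles move in a family of dimension $d(F)+d(G)-d(E)$. By induction, $c_3(E)$ is a sum of $d(F)+d(G)$ special lines. Moving the triangle, one can make exactly the required number of these lines disappear.

The theorem has consequences for all the hyperk\"ahler varieties constructed from $A_2$ in \cite{BLM}:

\begin{introcorollary}[=corollary \ref{surfdec}]
Let $X$ be a smooth cubic fourfold, and let $M$ be a smooth projective moduli space of stable objects in $\Ku_X$ with primitive class in $A_2$. Then $M$ is surface decomposable.
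\end{introcorollary}

Voisin \cite{V22} conjectures this property for all projective hyperk\"ahler varieties, and proves it for several locally complete families of small dimension. A second consequence (corollary \ref{coiso}) is that these families verify her conjecture \cite{V16} on coisotropic subvarieties with constant cycle fibres.

\begin{convention}
We work over $\C$. The Chow group of codimension $j$ cycles with $\QQ$--coefficients is written $A^j$. (Conjecture \ref{conj} is stated integrally in \cite{SY}. This makes no difference, because the Chow group of $1$--cycles on a cubic fourfold has no torsion \cite{SV}, \cite{SY}.)

For $E\in D^b(X)$, the image of $c_3(E)$ in $\Abar(X)$ is denoted $c(E)$. Multiplication by $3h$ factors through the Chow groups of $\PP^5$, so $h\cdot A^2(X)=\QQ h^3$. Therefore $c(E)=2\ch_3(E)$ in $\Abar(X)$. In particular, $c$ is additive on exact triangles, and $c(E(1))=c(E)$.
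\end{convention}

\section{Preliminaries}

\subsection{Cycles in a family}

Fix a generator $\eta$ of $H^3(X,\Omega^1_X)$. Let $T$ be a smooth variety and $Z\in A^3(T\times X)$. We write $Z_t\in\Abar(X)$ for the restriction of $Z$ over $t\in T$. The class of $Z$ in Hodge cohomology has a component in $H^0(T,\Omega^2_T)\otimes H^3(X,\Omega^1_X)$, which we write as $\omega_Z\otimes\eta$. The $2$--form $\omega_Z$ is additive in $Z$ and compatible with pull--back.

\begin{lemma}[\cite{Mu}, \cite{BS}, {\cite[Chapter 3]{Vo}}]\label{mumford}
{\rm (i)} The set of $t\in T$ with $Z_t=0$ is a countable union of closed subsets. This remains true if the cubic varies in a smooth family over $T$.

\noindent{\rm (ii)} If $Z_t$ is independent of $t$, then $\omega_Z=0$.
\end{lemma}

We will mostly use this in the following form.

\begin{lemma}\label{spread}
Let $T$ be smooth and irreducible, and let $V$ be smooth and projective. Let $Z\in A^3(T\times X)$ and $Z^\prime\in A^3(V\times X)$. Assume that for general $t\in T$ there is $y\in V$ with $Z_t=Z^\prime_y$. Then this holds for all $t\in T$. Moreover, there are an irreducible variety $\Gamma$, an \'etale morphism $\pi\colon\Gamma\to T$ and a morphism $\rho\colon\Gamma\to V$ such that
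\[ Z_{\pi(x)}=Z^\prime_{\rho(x)}\ \ \text{for all}\ x\in\Gamma\ ,\qquad \pi^\ast\omega_Z=\rho^\ast\omega_{Z^\prime}\ . \]
\end{lemma}

\begin{proof}
The pairs $(t,y)$ with $Z_t=Z^\prime_y$ form a countable union of closed subsets of $T\times V$. One of these dominates $T$, and so maps onto $T$. Choose in it an irreducible subvariety that is dominant and generically finite over $T$, and let $\Gamma$ be the locus where it is \'etale. The equality of forms follows from lemma \ref{mumford}(ii).
\end{proof}

\subsection{The $K3$ category}\label{ssK3}

In this subsection we assume $H^{2,2}(X,\ZZ)=\ZZ h^2$. The Serre functor of $\Ku_X$ is $[2]$ \cite{Ku}. The numerical Grothendieck group of $\Ku_X$, with the pairing $(v,w)=-\chi(v,w)$, is the positive definite root lattice $A_2$ \cite{AT}. For $v\in A_2$ we set
\[ d(v):=\tfrac12 v^2+1\ . \]

Fix a stability condition $\sigma$ on $\Ku_X$ as constructed in \cite{BLMS}. Its central charge is an isomorphism $A_2\otimes\RR\to\C$. The action of $\widetilde{GL}{}_2^+(\RR)$ does not affect the stable objects, so we may assume that this isomorphism is an isometry. We thus regard $A_2$ as a lattice in $\C$. A stable object $E$ has a phase $\phi(E)\in\RR$, and its class $v$ has argument $\pi\phi(E)$. One has $d(E)=d(v)\ge 2$.

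We need the following known facts.

\begin{theorem}\label{known}
Fix a non--zero class $v\in A_2$ and a compatible phase.

\noindent{\rm (i)} {\rm \cite{BLM}} The stable objects of this class and phase are parametrized by a smooth algebraic space of finite type and of pure dimension $2d(v)$. A universal family exists \'etale locally.

\noindent{\rm (ii)} {\rm \cite{BLM}} If $v$ is primitive, this space is a non--empty projective hyperk\"ahler variety $M(v)$, with a twisted universal family.

\noindent{\rm (iii)} {\rm \cite{KM}} The $2$--form attached to $\ch_3$ of a local universal family is non--degenerate.

\noindent{\rm (iv)} {\rm \cite{LPZ}} There is a root $\lambda\in A_2$ with $M(\lambda)\cong F(X)$. The object $P_\ell$ corresponding to a line $\ell$ satisfies $\ch_3(P_\ell)=\pm[\ell]$ in $\Abar(X)$.

\noindent{\rm (v)} {\rm \cite{Hu2}} Tensoring with $\OO_X(1)$ and mutating through $\OO_X$ defines an autoequivalence of $\Ku_X$. Together with the shift, it permutes the six roots of $A_2$ transitively.
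\end{theorem}

Concerning (iii): up to a constant, the form is the Serre duality pairing on $\Ext^1(E,E)$. This is formulated in \cite{KM} for families of sheaves, but the argument, via Atiyah classes, takes place in the derived category. It is valid for every smooth cubic.

\begin{notation}\label{charts}
We let $B(v)$ be a finite disjoint union of smooth affine varieties, with an \'etale surjection to the space of theorem \ref{known}(i), that carries a universal family $\EE$. Points of $B(v)$ are denoted by the objects they parametrize. The symplectic form on $B(v)$ attached to $2\ch_3(\EE)$ is written $\omega_v$.
\end{notation}

The {\em stable factors\/} of an object are the Jordan--H\"older factors of its Harder--Narasimhan factors. The next lemma plays the same role as in \cite{SYZ}.

\begin{lemma}\label{mukai}
If $E\in\Ku_X$ has stable factors $E_1,\ldots,E_m$, then $\sum_i d(E_i)\le d(E)$.
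\end{lemma}

\begin{proof}
Mukai's lemma \cite[Lemma 2.7]{HMS} says that $d(E^\prime)+d(E^{\prime\prime})\le d(E)$ for any exact triangle $E^\prime\to E\to E^{\prime\prime}$ with $\Hom(E^\prime,E^{\prime\prime})=0$. We may therefore suppose $E$ is semistable. The classes $v_i$ of the $E_i$ then lie on one ray, so that $(v_i,v_j)\ge 1$. With $v=\sum v_i$, we find
\[ d(E)=\tfrac12 v^2+\dim\Hom(E,E)\ \ge\ \sum_i\tfrac12 v_i^2+(m-1)+1=\sum_i d(E_i)\ .\qedhere \]
\end{proof}

\subsection{Special lines}

From here to the end of section 2, the cubic $X$ is very general. In particular, $X$ contains no plane and $F(X)$ has Picard number $1$ \cite{BD}. The constructions of this subsection go back to \cite{V08} and \cite{SY}. We give proofs of the precise statements we need.

Recall that the lines through an ordinary node of a cubic threefold form a curve of type $(2,3)$ in $\PP^3$, whose singular points correspond to the other singular points of the threefold. By \cite[Proof of Lemma 3.2]{V08}, there is a hyperplane section $Y_0\subset X$ with five ordinary nodes, such that this curve is integral and rational, and the surface of lines on $Y_0$ is rational. All lines on $Y_0$ thus have the same class. Three of them make up a plane section of $X$, so
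\begin{equation}\label{zero}
 [\ell]=0\ \ \text{in}\ \Abar(X)\quad\text{for every line}\ \ell\subset Y_0\ .
\end{equation}

\begin{proposition}\label{surface}
There exist a uniruled divisor $D\subset F(X)$, a smooth projective surface $\Sigma$ and a cycle $Z\in A^3(\Sigma\times X)$, such that the map
\[ \gamma\colon\ \Sigma\to\Abar(X)\ ,\qquad s\mapsto Z_s \]
has the following properties:

\noindent{\rm (i)} its image is the set of classes $[\ell]$ with $\ell\in D$;

\noindent{\rm (ii)} it vanishes on infinitely many irreducible curves;

\noindent{\rm (iii)} it vanishes on the support of a nef and big effective divisor $L$.
\end{proposition}

\begin{proof}
Each node of $Y_0$ persists along a branch of the dual hypersurface of $X$. Four of these branches meet in dimension at least $1$. Hence there is a non--constant family of hyperplane sections $Y_t$ over a smooth projective curve $T$, containing $Y_0$, along which four nodes persist. For general $t$, the curve of lines through the first node is integral of arithmetic genus $4$, with at least three singular points. Its normalization $C_t$ has genus at most $1$.

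Two general lines through the node span a plane, which cuts out a third line. This line misses the node, so it determines the plane. We obtain a generically injective rational map $\Sym^2C_t\dashrightarrow F(X)$. Its image moves with $t$, for otherwise a cubic surface in $X$ would contain a two--dimensional family of lines, and hence a plane. These images therefore sweep out a uniruled divisor $D$.

The family of lines over $C_t$ induces a homomorphism $g_t\colon\Pic(C_t)\to\Abar(X)$. The third line attached to $x,y\in C_t$ has class $-g_t(x+y)$. A ruling of the quadric containing the $(2,3)$ curve gives a divisor $\xi$ of degree $3$ consisting of coplanar lines, and so $g_t(\xi)=0$. If the general $C_t$ were rational, all lines in $D$ would have class $0$. By lemma \ref{mumford}(ii), the symplectic form of $F(X)$ would then vanish on a divisor, which is absurd. So the general $C_t$ has genus $1$.

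Let $\Sigma\to T$ be a smooth projective model of the family of curves $\Pic^2(C_t)$. Choose a smooth projective model $\widetilde D$ of the family of surfaces $\Sym^2C_t$ that has morphisms $q\colon\widetilde D\to\Sigma$ and $e\colon\widetilde D\to D$. The general fibre of $q$ is $\PP^1$. Restrict the family of lines to a multisection of $q$, push forward to $\Sigma\times X$, and divide by the degree. This gives a cycle $Z$ with $\gamma(q(x))=[e(x)]$ for general $x\in\widetilde D$. By lemma \ref{mumford}(i) the same holds for all $x$, which proves (i).

As $\Abar(X)$ is a $\QQ$--vector space, $\gamma$ vanishes at every $\mu\in\Pic^2(C_t)$ such that $3\mu-2\xi$ is torsion. The zero set of $\gamma$ is thus a countable union of proper closed subsets, which meets the general fibre of $\Sigma\to T$ in an infinite set. It must contain infinitely many curves dominating $T$, whence (ii).

Let $R$ be one of these curves, and let $\Sigma_0$ be the fibre corresponding to $Y_0$. By (\ref{zero}), $\gamma$ vanishes on $\Sigma_0$. For $m\gg0$, the divisor $L=R+m\Sigma_0$ is nef and big.
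\end{proof}

\begin{notation}
We write $\omega_\Sigma:=\omega_Z$, and
\[ S_d:=\bigl\{\gamma(s_1)+\cdots+\gamma(s_d)\ \big\vert\ s_i\in\Sigma\bigr\}\ \subset\ S_d(X)\ . \]
Since $\gamma$ takes the value $0$, these sets increase with $d$. We also fix a linear equivalence $kL\sim H+N$, with $k>0$, $H$ very ample and $N$ effective. Let $\Sigma^\circ\subset\Sigma$ be the complement of $N$ and of the zeroes of $\omega_\Sigma$.
\end{notation}

\begin{lemma}\label{roots}
If $E\in\Ku_X$ is stable and $d(E)=2$, then $c(E)\in S_2$.
\end{lemma}

\begin{proof}
By lemma \ref{mukai}, every object with $d=2$ is stable. The autoequivalences of theorem \ref{known}(v) preserve $d$, and they preserve $c$ up to sign. Theorem \ref{known}(iv) now shows that $c(E)=\pm2[\ell]$ for some line $\ell$. Let $\mathcal L\subset\Abar(X)$ be the set of classes of lines. It suffices to prove the inclusions
\[ -2\mathcal L\subset\mathcal L\ ,\qquad -\mathcal L\subset\mathcal L\ ,\qquad -\mathcal L\subset S_2\ . \]

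The first holds because along every line $\ell$ there is a plane tangent to $X$, which cuts out $2\ell+\ell^\prime$.

For the second, note that $\ell$ meets $Y_0$, and hence meets a line $\ell^\prime\subset Y_0$. If $\ell=\ell^\prime$, its class is $0$. Otherwise, by (\ref{zero}), the third line in the plane spanned by $\ell$ and $\ell^\prime$ has class $-[\ell]$.

For the third, we may assume $\ell$ is general (lemma \ref{spread}). The lines meeting $\ell$ then form a smooth surface in $F(X)$. It carries an involution $\iota$ such that $\ell+\ell^\prime+\iota(\ell^\prime)$ is a plane section \cite[Section 3]{V86}. Since $D$ is ample, there is a line $\ell^\prime$ on this surface with $\ell^\prime\in D$ and $\iota(\ell^\prime)\in D$. Thus $-[\ell]\in S_2$.
\end{proof}

\subsection{Moving special lines}

A class that can be written in many ways as a sum of special lines is a sum of fewer special lines. The argument is the one Voisin uses for $K3$ surfaces \cite{V15}.

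\begin{proposition}\label{reduce}
Let $J\subset\Sigma^n$ be an irreducible closed subvariety of dimension $r$ that meets $(\Sigma^\circ)^n$. Assume that $\gamma(s_1)+\cdots+\gamma(s_n)$ has the constant value $a$ on $J$. Then $a\in S_{n-r}$.
\end{proposition}

\begin{proof}
Take a smooth point $s\in J\cap(\Sigma^\circ)^n$. The planes $V_i:=T_{s_i}\Sigma$ are symplectic, and $K:=T_sJ\subset\bigoplus V_i$ is isotropic by lemma \ref{mumford}(ii). In particular $r\le n$. Let $W_i\subset K^\ast$ be the image of $V_i^\ast$. For any $I\subset\{1,\ldots,n\}$, the subspace $K\cap\bigoplus_{i\notin I}V_i$ is isotropic, so it has dimension at most $n-|I|$. This means that
\[ \dim\sum_{i\in I}W_i\ \ge\ |I|+r-n\ . \]
By Rado's theorem \cite{Ra}, these inequalities guarantee $r$ linearly independent vectors lying in $r$ different $W_i$. After renumbering, we have covectors $\xi_i\in V_i^\ast$ ($1\le i\le r$) that restrict to a basis of $K^\ast$.

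Choose members of $|H|$ through $s_i$ with conormal direction $\xi_i$. Their pull--backs to $J$ meet in $s$ as an isolated point. As $H$ is globally generated, it follows that $p_1^\ast H\cdots p_r^\ast H\cdot J>0$. Now replace $H$ by $kL\sim H+N$, one factor at a time. The intersection number cannot decrease, since $J\not\subset p_i^{-1}(N)$ and the other factors are nef. Hence
\[ p_1^\ast L\cdots p_r^\ast L\cdot J>0\ . \]
So $J$ contains a point whose first $r$ coordinates lie on $L$. We conclude by proposition \ref{surface}(iii).
\end{proof}

\subsection{Triangles}

This subsection contains the key ingredient of the note, proposition \ref{triangle}. We begin by producing morphisms between stable objects.

\begin{proposition}\label{hom}
Let $v,w\in A_2$ be non--zero, with $w$ primitive, and assume that
\[ w^2\le v^2\ ,\qquad (v,w)\le w^2+1\ . \]
Fix phases for $v$ and $w$ that differ by less than $1$. Then for every $E\in B(v)$ there is $F\in M(w)$ such that $\Hom(F,E)\not=0$ or $\Hom(E,F)\not=0$.
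\end{proposition}

\begin{proof}
Suppose not. As $M(w)$ is proper, there is a non--empty connected affine open $U\subset B(v)$ such that both groups vanish for all $E\in U$ and all $F\in M(w)$. Negative $\Ext$ groups between $F$ and $E$ vanish because of the phases. By Serre duality, $\Ext^i(F,E)=0$ for $i\not=1$.

Let $P\to M(w)$ be a Severi--Brauer variety over which there is a universal family $\FF$. On $P\times U$, the complex $\KK$ with fibres $\RHom(F,E)[1]$ is a vector bundle of rank $(v,w)$. Set $m:=d(w)$. Since $(v,w)<2m$, we have $c_{2m}(\KK)=0$.

We compute this Chern class in a quotient of Hodge cohomology. The projection $\Omega^1_{P\times U}\to p_U^\ast\Omega^1_U$ induces a ring homomorphism
\[ \bigoplus_i H^i(P\times U,\Omega^i)\ \to\ R:=\bigoplus_i H^i(P,\OO_P)\otimes H^0(U,\Omega^i_U)\ . \]
Make the same projection on $P\times U\times X$, keeping all forms on $X$. The only Hodge groups of $X$ off the diagonal are $\C\eta=H^3(\Omega^1_X)$ and $\C\bar\eta=H^1(\Omega^3_X)$. Consequently, the images of $\ch(\EE)$ and $\ch(\FF^\vee)$ have the shape
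\[ \alpha+\tfrac12\,\omega_v\otimes\eta\qquad\text{and}\qquad \alpha^\prime+\tau\otimes\bar\eta\ , \]
with $\alpha,\alpha^\prime\in\bigoplus_p H^p(X,\Omega^p_X)$ and $\tau\in H^2(P,\OO_P)$. The class $\ch_3(\FF)$ is real, so $\tau$ is a non--zero multiple of the complex conjugate of the symplectic form of $M(w)$. In particular $\tau^m\not=0$ in $H^{2m}(P,\OO_P)=H^{2m}(M(w),\OO)$.

Multiply these two expressions with $\td(X)$ and integrate over $X$. The mixed terms vanish for reasons of Hodge type. Grothendieck--Riemann--Roch gives
\[ \ch(\KK)=(v,w)+\kappa\,\tau\otimes\omega_v\ \ \text{in}\ R\ , \]
for a constant $\kappa\not=0$. The total Chern class of $\KK$ in $R$ is then $\exp(-\kappa\,\tau\otimes\omega_v)$, and
\[ c_{2m}(\KK)=\frac{(-\kappa)^m}{m!}\,\tau^m\otimes\omega_v^m\ \ \text{in}\ R\ . \]
This is non--zero, because $\omega_v$ is symplectic and $m\le d(v)$. We have reached a contradiction.
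\end{proof}

\begin{lemma}\label{lattice}
Let $v\in A_2$ with $v^2>2$. There is a primitive $w\in A_2$, not proportional to $v$, such that
\[ w^2<v^2\ ,\qquad (v-w)^2<v^2\ ,\qquad (v,w)\le w^2+1\ . \]
\end{lemma}

\begin{proof}
There are roots $a,b$ with $(a,b)=1$ such that $v=pa+qb$ with $p\ge q\ge0$. For $k\ge0$, the vector $w_k:=(k+1)a-kb$ is primitive, and
\[ v^2=2(p^2+pq+q^2)\ ,\quad w_k^2=2(k^2+k+1)\ ,\quad (v,w_k)=2p+q+k(p-q)\ . \]
Let $k$ be minimal such that $(v,w_k)\le w_k^2+1$, and put $w:=w_k$. The second inequality of the lemma is equivalent to $(v,w)>k^2+k+1$. If $k=0$, all three inequalities are clear. If $k\ge1$, minimality gives
\begin{equation}\label{min}
 (v,w_{k-1})=(k+1)p+(2-k)q\ \ge\ 2k^2-2k+4\ .
\end{equation}
Hence $(v,w)\ge(v,w_{k-1})>k^2+k+1$. Inequality (\ref{min}) also forces $p\ge k+1$: for $k=1$ use $q\le p$, and for $k\ge2$ use $2k^2-2k+4>k(k+1)$. Thus $v^2\ge2(k+1)^2>w^2$.

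Finally, if $w$ were proportional to $v$, we would have $v=jw$ with $j\ge2$, and so $(v,w)\ge w^2+2$.
\end{proof}

\begin{proposition}\label{triangle}
Let $v\in A_2$ with $v^2>2$, and let $B$ be a component of $B(v)$. There exist a decomposition $v=w+u$ with $0<w^2,u^2<v^2$, components $B^\prime\subset B(w)$ and $B^{\prime\prime}\subset B(u)$, and an irreducible closed subvariety
\[ \Lambda\ \subset\ B^\prime\times B\times B^{\prime\prime} \]
with the following properties:

\noindent{\rm (i)} for general $(F,E,G)\in\Lambda$, there is an exact triangle $F\to E\to G\to F[1]$;

\noindent{\rm (ii)} $\dim\Lambda=d(w)+d(v)+d(u)$;

\noindent{\rm (iii)} $\Lambda$ dominates each of the three factors.
\end{proposition}

\begin{proof}
Rotating the central charge, we may suppose that the objects $E\in B$ have phase $0$, so that $v$ lies on the positive real axis.

\smallskip
\noindent{\em Step 1: choice of $w$.} Consider the bounded convex set
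\[ \Omega:=\bigl\{x\in\C\ \big\vert\ \operatorname{Im}x<0\ ,\ |x|<|v|\ ,\ |v-x|<|v|\bigr\}\ . \]
For $E\in B$, let $W(E)$ be the set of $x\in\Omega\cap A_2$ for which at least one of the following holds:
\begin{itemize}
\item there is a stable $F$ of class $x$ and phase in $(-1,0)$, with $\Hom(F,E)\not=0$;
\item there is a stable $G$ of class $v-x$ and phase in $(0,1)$, with $\Hom(E,G)\not=0$.
\end{itemize}
The set $W(E)$ is non--empty. Indeed, let $w_0$ be the vector given by lemma \ref{lattice}. Proposition \ref{hom} shows that $w_0\in W(E)$ if $w_0$ lies below the real axis, and that $v-w_0\in W(E)$ if it lies above.

There are finitely many $x$, and each condition $x\in W(E)$ is constructible in $E$. So $W(E)$ equals a fixed set $W$ for all $E$ in a dense open $U\subset B$. Choose $w\in W$ at minimal distance from the real axis, and put $u:=v-w$. We give $w$ and $u$ their phases $\phi_w\in(-1,0)$ and $\phi_u\in(0,1)$. Note that $\phi_u<\phi_w+1$.

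Let $\Delta$ be the closed triangle with vertices $0,w,v$. Its non--real points lie in $\Omega$, and those different from $w$ are closer to the real axis than $w$. Therefore
\begin{equation}\label{empty}
 \Delta\cap W=\{w\}\ .
\end{equation}

\smallskip
\noindent{\em Step 2: cones are stable.} Let $E\in U$. We claim that the cone of any non--zero morphism $F\to E$ with $F\in B(w)$ is stable, and that so is the cone of any non--zero morphism $E\to G$ with $G\in B(u)$.

Let $f\colon F\to E$ be non--zero, with cone $G$. The stable factors of $G$ have phases in $[0,\phi_w+1]$, an interval of length less than $1$. Suppose $G$ is not stable. Then there is an exact triangle
\[ G_1\ \to\ G\ \to\ G_2\ , \]
where $G_2$ is a stable factor of lowest phase, and $G_1\not=0$ is an extension of the remaining factors. The class of $G_1$ is non--zero, and $0\le\phi(G_2)\le\phi_u$.

Since $\Hom(F[1],G_2)=0$, the composition $g\colon E\to G\to G_2$ is non--zero. If $\phi(G_2)$ were $0$, then $g$ would be an isomorphism, $E\to G$ would split, and $f$ would vanish. Hence $0<\phi(G_2)\le\phi_u$.

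Complete $g$ to an exact triangle $K\to E\to G_2$. This triangle shows that the stable factors of $K$ have phase at most $0$. The octahedral axiom gives an exact triangle $F\to K\to G_1$, which shows that they have phase at least $\phi_w$. So the class $x$ of $K$ lies in the cone spanned by $w$ and $v$. On the other hand, $v-x$ is the class of $G_2$, which is non--real and lies in the cone spanned by $v$ and $u$. Together, these two facts say that $x$ is a non--real point of $\Delta$. The morphism $g$ shows that $x\in W$. But $x-w$ is the class of $G_1$, so $x\not=w$. This contradicts (\ref{empty}).

The second assertion is the same statement in the opposite category. Explicitly, let $F\to E\to G$ be exact with $F$ not stable, and let $F_1\to F$ be a stable subobject of highest phase. Then $F_1\to E$ is non--zero, $\phi_w\le\phi(F_1)<0$, and the cone of $F_1\to E$ has phases in $[0,\phi_u]$. The class of $F_1$ contradicts (\ref{empty}).

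In particular, for $E\in U$ and $x=w$, both conditions in the definition of $W(E)$ hold.

\smallskip
\noindent{\em Step 3: a first Lagrangian.} The pairs $(F,E)\in B(w)\times U$ with $\Hom(F,E)\not=0$ form a closed subset, which maps onto $U$. Let $Y$ be an irreducible component that dominates $U$. On $B(w)\times U$, the groups $\Ext^i(F,E)$ vanish for $i\not=0,1$. They are thus computed locally by a map of vector bundles $V_0\to V_1$ with $\operatorname{rk}V_1-\operatorname{rk}V_0=(v,w)$. Each component of the locus where such a map is not injective has codimension at most $(v,w)+1$. So
\begin{equation}\label{dim}
 \dim Y\ \ge\ 2d(w)+2d(v)-(v,w)-1\ =\ d(w)+d(v)+d(u)\ .
\end{equation}

Over a dense open subset of $Y$, choose a family of non--zero morphisms $F\to E$. By step 2 their cones are stable. After an \'etale base change, they are classified by a morphism to $B(u)$. Taking the closure of the image, we obtain an irreducible subvariety
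\[ \Lambda_0\ \subset\ B(w)\times B\times B(u) \]
which satisfies (i), and whose projection to $B(w)\times B$ is generically finite onto a dense subset of $\overline Y$.

On $\Lambda_0$ we have $c(F)-c(E)+c(G)=0$. By lemma \ref{mumford}(ii), $\Lambda_0$ is isotropic for the symplectic form $\omega_w-\omega_v+\omega_u$. In view of (\ref{dim}), it is Lagrangian.

Let $\Theta\subset T_w\oplus T_v\oplus T_u$ be the tangent space of $\Lambda_0$ at a general point. Generic finiteness means that $\Theta\cap T_u=0$. The orthogonal in $T_u$ of the projection of $\Theta$ is $\Theta^\perp\cap T_u=\Theta\cap T_u$. Hence $\Theta$ maps onto $T_u$, and $\Lambda_0$ dominates a component $B^{\prime\prime}$ of $B(u)$.

\smallskip
\noindent{\em Step 4: conclusion.} In a triangle as in (i), the morphism $E\to G$ is non--zero. The general point of $\Lambda_0$ therefore projects into the closed subset of $U\times B^{\prime\prime}$ where $\Hom(E,G)\not=0$. This subset thus has an irreducible component $Y^\prime$ that dominates both $U$ and $B^{\prime\prime}$.

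Repeat step 3 with $Y^\prime$ in place of $Y$, exchanging the roles of $w$ and $u$ and using the second assertion of step 2. The result is a Lagrangian subvariety $\Lambda$ that satisfies (i), lies over $Y^\prime$, and dominates a component $B^\prime$ of $B(w)$. It has all the required properties.
\end{proof}

\section{Main result}

\begin{theorem}\label{main}
Let $X\subset\PP^5$ be a smooth cubic fourfold.

\noindent{\rm (i)} If $H^{2,2}(X,\ZZ)=\ZZ h^2$, then $c(E)\in S_{d(E)}(X)$ for every $E\in\Ku_X$.

\noindent{\rm (ii)} For arbitrary $X$, the same holds for every $E\in\Ku_X$ with class in $A_2$ such that $\Hom(E,E)=\C$ and $\Ext^{<0}(E,E)=0$.

In both cases, the special lines can be taken on a divisor with uniruled components that does not depend on $E$.
\end{theorem}

\begin{proof}
Assume first that $X$ is very general. We show by induction on $v^2$ that
\begin{equation}\label{claim}
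 c(E)\in S_{d(v)}\quad\text{for every stable $E$ of class $v$}\ .
\end{equation}
For $v^2=2$, this is lemma \ref{roots}. Suppose $v^2>2$. Let $B$ be a component of $B(v)$, and take $\Lambda\subset B^\prime\times B\times B^{\prime\prime}$ as in proposition \ref{triangle}.

By induction and lemma \ref{spread}, there are morphisms
\[ B^\prime\ \xleftarrow{\ \pi\ }\ \Gamma^\prime\ \xrightarrow{\ \rho\ }\ \Sigma^{d(w)}\ , \]
with $\pi$ \'etale, such that $c(F)=\sum_i\gamma(s_i)$ on $\Gamma^\prime$ and
\[ \pi^\ast\omega_w=\rho^\ast\Bigl(\sum_i p_i^\ast\omega_\Sigma\Bigr)\ . \]
The left--hand side is non--degenerate, and all three varieties have dimension $2d(w)$. Hence $\rho$ is \'etale as well. Shrinking $\Gamma^\prime$, we may assume that $\rho$ lands in $(\Sigma^\circ)^{d(w)}$. In the same way we obtain $\Gamma^{\prime\prime}$, \'etale over $B^{\prime\prime}$ and over $(\Sigma^\circ)^{d(u)}$.

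Put $n:=d(w)+d(u)$, and let $\widetilde\Lambda\subset\Gamma^\prime\times B\times\Gamma^{\prime\prime}$ be the inverse image of $\Lambda$. It is non--empty, because $\Lambda$ is irreducible and dominates $B^\prime$ and $B^{\prime\prime}$. Being \'etale over $\Lambda$, it dominates $B$, and its fibre over a general $E\in B$ has dimension $n-d(v)$. This fibre maps quasi--finitely to $(\Sigma^\circ)^n$, and on its image
\[ \gamma(s_1)+\cdots+\gamma(s_n)=c(F)+c(G)=c(E)\ . \]
By lemma \ref{mumford}(i), this relation persists on the closure of the image. Proposition \ref{reduce}, applied to a component of dimension $n-d(v)$, gives $c(E)\in S_{d(v)}$. Lemma \ref{spread} extends this from the general point to all of $B$, and (\ref{claim}) is proven.

If $E\in\Ku_X$ is arbitrary, then $c(E)$ is the sum of the classes $c(E_i)$ of its stable factors. Combining (\ref{claim}) with lemma \ref{mukai}, we get $c(E)\in S_{d(E)}$. This settles the very general case.

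\smallskip
Now let $X$ be any smooth cubic. Choose a smooth family of cubics $\XX\to T$ over a smooth irreducible curve, with $X_0=X$, such that all but countably many fibres are very general. The relative Hilbert scheme has countably many components. So after a finite base change, there is a flat family of divisors $\DD\subset F(\XX/T)$ such that $D_t$ is as in proposition \ref{surface} for uncountably many $t$. Infinitely many of these $D_t$ are covered by rational curves of bounded degree. It follows that every component of $D_0$ is uniruled.

Let $E$ be as in (ii), with class $v$. This class remains algebraic on all fibres. The relative moduli space of objects of class $v$ with $\Hom=\C$ and $\Ext^{<0}=0$ is therefore smooth over $T$ \cite[Theorem 31.1]{BLM}. After replacing $T$ by an \'etale neighbourhood of $0$, we can extend $E$ to a family of such objects $E_t\in\Ku_{X_t}$. They all satisfy $d(E_t)=d(v)=:d$.

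In the $d$--fold fibre product of $\DD$ over $T$, consider the locus where
\[ c(E_t)=[\ell_1]+\cdots+[\ell_d]\ \ \text{in}\ \Abar(X_t)\ . \]
By lemma \ref{mumford}(i), it is a countable union of closed subsets. By the very general case, it meets uncountably many fibres. One of these closed subsets must then dominate $T$. Being proper over $T$, it meets the fibre over $0$. This proves (ii), with lines on $D_0$.

The same specialization shows that some line on $D_0$ has class $0$. Statement (i) now follows from (ii), applied to the stable factors of $E$, together with lemma \ref{mukai}.
\end{proof}

\begin{remark}
The index $d(E)$ cannot be lowered. If $c(E)\in S_{d(v)-1}$ for general $E$ in a component of $B(v)$, lemma \ref{spread} would show that $\omega_v$ has rank less than $2d(v)$ there.
\end{remark}

\begin{remark}
Several steps in the proof of proposition \ref{triangle} have precedents. Detecting morphisms through Chern classes of a relative $\Ext$ complex is an idea of Mukai, used in \cite{KLS} and \cite{MZ}. Lattice triangles are used to study stability of extensions in Kuznetsov components in \cite{LLPZ}. The choice of $w$ resembles the choice of a maximal subbundle of a vector bundle on a curve.

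When $v^2=6$, the classes $w$ and $u$ are roots, and $\Lambda$ is a generically finite correspondence between $F(X)\times F(X)$ and the eightfold $M(v)$. A correspondence of this kind was first constructed by Voisin \cite{V16}, in terms of twisted cubics.
\end{remark}

\section{Consequences}

\subsection{Surface decomposition}

\begin{definition}[Voisin \cite{V22}]
A projective hyperk\"ahler variety $(M,\omega)$ of dimension $2d$ is {\em surface decomposable\/} if there are smooth projective surfaces $\Sigma_i$ with holomorphic $2$--forms $\omega_i$, a smooth projective variety $\Gamma$, and generically finite surjective morphisms
\[ M\ \xleftarrow{\ \pi\ }\ \Gamma\ \xrightarrow{\ \rho\ }\ \Sigma_1\times\cdots\times\Sigma_d \]
such that $\pi^\ast\omega=\rho^\ast\bigl(\sum_i p_i^\ast\omega_i\bigr)$.
\end{definition}

\begin{corollary}\label{surfdec}
Let $X$ be a smooth cubic fourfold, and let $M$ be a smooth projective moduli space of stable objects in $\Ku_X$ with primitive class in $A_2$. Then $M$ is surface decomposable. In particular, $M$ is covered by Lagrangian subvarieties.
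\end{corollary}

\begin{proof}
Let $\dim M=2d$, and let $D_0$ be the divisor of theorem \ref{main}. Each component of $D_0$ is rationally dominated by the product of a surface with $\PP^1$. As in the proof of proposition \ref{surface}(i), the classes of its lines are the values of a cycle over that surface. Let $\Sigma$ be the disjoint union of these surfaces.

Apply theorem \ref{main}(ii) and lemma \ref{spread} to an \'etale chart of $M$ and to $V=\Sigma^d$. After compactifying and resolving $\Gamma$, we obtain $\pi$ and $\rho$ with the required equality of forms, where $\pi$ is generically finite and surjective. Since $\pi^\ast\omega$ is generically non--degenerate, $\rho$ is generically finite onto a component of $\Sigma^d$.

Products of general curves in the $\Sigma_i$, transported through $\Gamma$, give a covering of $M$ by Lagrangian subvarieties.
\end{proof}

\subsection{Coisotropic subvarieties}

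A subvariety of $M$ is a {\em constant cycle subvariety\/} if all its points are rationally equivalent in $M$.

\begin{conjecture}[Voisin \cite{V16}]\label{voisin}
Let $M$ be a projective hyperk\"ahler variety of dimension $2d$. For each $0\le i\le d$, there is a subvariety of $M$ of codimension $i$ that is covered by constant cycle subvarieties of dimension $i$.
\end{conjecture}

For each primitive $v\in A_2$, the varieties $M(v)$ attached to very general cubics are the very general members of a $20$--dimensional component $\mathcal M_v$ of the moduli space of polarized hyperk\"ahler varieties of dimension $v^2+2$ \cite{BLM}. Shen and Yin \cite{SY} introduced conjecture \ref{conj} partly as a way towards conjecture \ref{voisin}. We follow their deduction.

\begin{corollary}\label{coiso}
Let $v\in A_2$ be primitive. Conjecture \ref{voisin} is true for every member of $\mathcal M_v$.
\end{corollary}

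\begin{proof}
Let $X$ be very general, $M=M(v)$ and $d=d(v)$. As in the proof of theorem \ref{main}, there are \'etale morphisms $\pi\colon\Gamma\to M$ and $\rho\colon\Gamma\to\Sigma^d$ such that $c(E)=\sum_j\gamma(s_j)$ on $\Gamma$. By proposition \ref{surface}(ii), the curves on which $\gamma$ vanishes have Zariski dense union. We can thus choose such curves $C_1,\ldots,C_i$ so that
\[ V:=C_1\times\cdots\times C_i\times\Sigma^{d-i} \]
meets the open set $\rho(\Gamma)$.

The closure of $\pi(\rho^{-1}(V))$ has codimension $i$ in $M$. It is swept out by the images of the fibres of $\rho^{-1}(V)\to\Sigma^{d-i}$. These have dimension $i$, and $c(E)$ is constant on each of them. Two points of $M$ with the same class $c(E)$ are rationally equivalent in $M$: this is the theorem of Marian--Zhao \cite{MZ}, in the version for cubic fourfolds given in \cite{SY}. This proves the corollary for the very general member of $\mathcal M_v$.

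Any other member can be put in a one--parameter family with very general members. After a finite base change, the subvariety and its covering family spread out, and we take their flat limits. Dimensions are preserved. A limit of constant cycle subvarieties is again one, by specialization of rational equivalence.
\end{proof}

\end{document}
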